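\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\id}{id}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Dyadic intervals and entropy]{Dyadic intervals and the entropy of a Hitchin representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Potrie and Sambarino that the critical exponent of a Hitchin representation is at most $1$, with equality exactly for Fuchsian representations. Labourie's flag curve defines $d-1$ probability measures on an interval. If they coincide, the curve is a Veronese curve. Otherwise the arithmetic--geometric mean inequality, applied on dyadic intervals, makes the Poincar\'e series converge at an exponent smaller than $1$.
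\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus at least $2$, and write $\Gamma=\pi_1\Sigma$. Let $\tau_d:\PGL(2,\R)\to\PGL(d,\R)$ be the action on the symmetric power $\mathsf S^{d-1}(\R^2)=\R^d$. We call $\rho:\Gamma\to\PSL(d,\R)$ \emph{Fuchsian} if it is conjugate in $\PGL(d,\R)$ to $\tau_d\circ\rho_0$ for some discrete and faithful $\rho_0:\Gamma\to\PSL(2,\R)$. The continuous deformations of such representations are the \emph{Hitchin representations} \cite{hitchin}.

Let $X=\PGL(d,\R)/\PO(d)$, with base point $o$. Scale the invariant Riemannian distance $d_X$ so that the totally geodesic plane associated to $\tau_d$ has curvature $-1$. The \emph{critical exponent} of $\rho$ is
$$h_X(\rho)=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma:d_X(o,\rho(\gamma)o)\leq R\}.$$
The purpose of this note is to give a short proof of the following result.

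\begin{thmA}[Potrie--Sambarino \cite{PS}]
Every Hitchin representation $\rho:\Gamma\to\PSL(d,\R)$ satisfies $h_X(\rho)\leq1$, with equality if and only if $\rho$ is Fuchsian.
\end{thmA}

The only fact about Hitchin representations that we use is the existence of Labourie's flag curve, with its transversality properties (Theorem \ref{thm:labourie}). This is also the starting point of \cite{PS}. We need no contraction or differentiability property of the curve, no thermodynamic formalism or Patterson--Sullivan theory, and no information on Zariski closures. The inequality and its equality case come from a single estimate.

\subsection{Proof of Theorem A: Measures on an interval}

Let $\fa$ be the space of traceless diagonal matrices, with simple roots $\sigma_i(a)=a_i-a_{i+1}$ for $1\leq i\leq d-1$. The norm $\|a\|=d_X(o,e^ao)$ comes from a scalar product $\langle\cdot,\cdot\rangle$ proportional to the standard one. Put
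$$\Delta=\Big\{\sum c_i\sigma_i:\ c_i>0,\ \sum c_i=1\Big\}\subset\fa^*.$$
Let $\D_n$ be the set of the $2^n$ closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, and let $\D=\bigcup_{n\geq0}\D_n$.

From now on $\rho$ is a Hitchin representation. In Section \ref{sec:frames} we write an arc of its flag curve as a path of unipotent upper triangular matrices, parametrized by $[0,1]$. The $d-1$ entries just above the diagonal increase from $0$ to $1$, so they are the distribution functions of probability measures $\mu_1,\dots,\mu_{d-1}$. For $I\in\D$, define $a(I)\in\fa$ by
$$e^{-\sigma_i(a(I))}=\mu_i(I),\qquad 1\leq i\leq d-1.$$
These vectors describe $\rho(\Gamma)$ up to a bounded error.

\begin{prop}\label{prop:orbit}
There are a compact set $L\subset\PGL(d,\R)$ and a map $\gamma\mapsto I_\gamma$ from $\Gamma$ to $\D$, with fibers of bounded cardinality, such that $\rho(\gamma)\in L\,e^{-a(I_\gamma)}L$ for all $\gamma\in\Gamma$.
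\end{prop}

The main estimate is the following.

\begin{thmB}
If $\rho$ is not Fuchsian and $\varphi\in\Delta$, then there is $s\in(0,1)$ such that
$$\sum_{I\in\D}e^{-s\varphi(a(I))}<\infty.$$
\end{thmB}

Theorem B is proved in Section \ref{sec:B}, and Proposition \ref{prop:orbit} in Section \ref{sec:orbit}.

\begin{proof}[Proof of Theorem A]
A Fuchsian representation acts properly and cocompactly on a totally geodesic plane of curvature $-1$, so its critical exponent is $1$. Assume that $\rho$ is not Fuchsian.

Let $H=\frac12(d-1,d-3,\dots,1-d)\in\fa$. Since $e^H$ is the image under $\tau_d$ of a hyperbolic element of translation length $1$, our scaling means that $\|H\|=1$. Put $\varphi=\langle H,\cdot\rangle$. Summation by parts gives $\sum_jH_ja_j=\frac12\sum_i i(d-i)\sigma_i(a)$, so $\varphi=\sum c_i\sigma_i$ with all $c_i>0$. As $\sigma_i(H)=1$ for every $i$, we have $\sum c_i=\varphi(H)=1$. Thus $\varphi\in\Delta$.

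By Proposition \ref{prop:orbit} and the Cauchy--Schwarz inequality, there is a constant $C$ with
$$d_X(o,\rho(\gamma)o)\geq\|a(I_\gamma)\|-C\geq\varphi(a(I_\gamma))-C.$$
The fibers of $\gamma\mapsto I_\gamma$ have bounded cardinality, so Theorem B gives $s\in(0,1)$ with $\sum_\gamma e^{-s\,d_X(o,\rho(\gamma)o)}<\infty$. Hence $h_X(\rho)\leq s<1$.
\end{proof}

\subsection{Theorem B: Losing a definite factor at every scale}

For $\varphi=\sum c_i\sigma_i$, the number $e^{-\varphi(a(I))}=\prod\mu_i(I)^{c_i}$ is a geometric mean, so its sum over $\D_n$ is at most $1$. Restricting the measures to a subinterval and rescaling them gives measures of the same kind, and the resulting family is parametrized by the compact unit tangent bundle of $\Sigma$. If the $d-1$ measures agree for one parameter, then $\rho$ is Fuchsian. If they never agree, compactness shows that a fixed number of subdivisions always reduces the sum by a fixed factor.

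\subsection{Further consequences}

Let $\kappa(g)\in\fa$ be the Cartan projection of $g$, that is, the logarithms of the singular values of a lift of determinant $\pm1$, in decreasing order. Denote by $\delta^\varphi_\rho$ the abscissa of convergence of $\sum_\gamma e^{-s\varphi(\kappa(\rho(\gamma)))}$. The following is proved in Section \ref{sec:orbit} and is not needed for Theorem A.

\begin{cor}\label{cor:forms}
One has $\delta_\rho^{\sigma_i}=1$ for every $i$. If $\rho$ is not Fuchsian, then $\delta_\rho^\varphi<1$ for every $\varphi\in\Delta$.
\end{cor}

For these linear forms, $\delta_\rho^\varphi$ equals the entropy $h_\rho^\varphi$ defined with eigenvalues and conjugacy classes \cite[Proposition 9.1]{CZZ1}. So one also recovers \cite[Theorem B and Corollary 1.4]{PS}.

\subsection{Historical comments}

The proof in \cite{PS} has two steps. First, each simple root has entropy $1$, by the Sinai--Ruelle--Bowen theorem and analytic continuation from a neighborhood of the Fuchsian locus. Second, strict convexity of entropy, which relies on work of Benoist \cite{benoist}, shows that equality forces the Zariski closure to have rank one. Comparing $d_X$ with a convex combination of simple roots is an idea of that paper.

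Both steps have since been reproved. Pozzetti--Sambarino--Wienhard \cite{PSW1,PSW2} deduce the first from the Hausdorff dimension or the Lipschitz regularity of limit curves. This was extended by Canary--Zhang--Zimmer \cite{CZZ1}, and by Yao \cite{yao1}, who uses the monotonicity of positive curves. Proposition \ref{prop:orbit} plays the role of their shadow estimates. For the second step, Canary--Zhang--Zimmer \cite[Theorem 13.1]{CZZ2} obtain strict convexity by comparing Patterson--Sullivan measures; see also Yao \cite{yao2} and Kim--Zimmer \cite{KZ}. These works are the closest to ours, and together with Benoist's results they give the most direct earlier route to Theorem A that we know. Here compactness replaces the ergodic theory, and the equality case produces the Veronese curve directly.

Several of our tools are borrowed. Theorem B is an analogue of the theorem of Bishop--Steger \cite{BS} on pairs of lattices in $\PSL(2,\R)$, which links a drop of the exponent to the singularity of the boundary map. Sums of geometric means are Hellinger's and Kakutani's way of comparing measures \cite{kakutani}, and rescaling by a cocompact action is familiar from Mostow rigidity. Frames attached to triples of flags appear in Fock--Goncharov \cite{FG}. Superdiagonal entries serve as additive lengths in Huang--Sun \cite{HS}, who also recognize Fuchsian representations through the Veronese curve.

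\section{Frames along the flag curve}\label{sec:frames}

Choose a hyperbolic metric on $\Sigma$. Then $\Gamma$ becomes a cocompact lattice of $G=\PSL(2,\R)$, which acts on the upper half-plane $\Hyp$ and on $\partial\Hyp=\R\cup\{\infty\}$. Every $\Gamma$-orbit in $\Hyp\cup\partial\Hyp$ accumulates on all of $\partial\Hyp$.

\begin{thm}[{Labourie \cite[Theorem 4.1]{labourie}}]\label{thm:labourie}
There is a continuous $\rho$-equivariant map $\z=(\z_1\subset\dots\subset\z_{d-1})$ from $\partial\Hyp$ to the space of complete flags of $\R^d$ such that, for pairwise distinct $x,y,z$ and $1\leq i\leq d-1$,
\begin{gather}
\z_{d-i}(x)\oplus\z_i(z)=\R^d,\tag{T}\label{T}\\
\z_{d-i}(x)\oplus\big(\z_{d-i}(y)\cap\z_{i+1}(z)\big)\oplus\z_{i-1}(z)=\R^d.\tag{H}\label{H}
\end{gather}
Here $\z_0=\{0\}$ and $\z_d=\R^d$.
\end{thm}

Let $E^+$ and $E^-$ be the flags of the ordered bases $(e_1,\dots,e_d)$ and $(e_d,\dots,e_1)$. The group $N$ of unipotent upper triangular matrices fixes $E^+$, and $u\mapsto uE^-$ is a homeomorphism from $N$ onto the set of flags transverse to $E^+$. Each entry $u\mapsto u_{i,i+1}$ is a homomorphism from $N$ to $(\R,+)$.

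\begin{lemma}\label{lem:frame}
For each $g\in G$ there is a unique pair, consisting of $F(g)\in\PGL(d,\R)$ and $u_g:\R\to N$, such that for all $x\in\R$ and all $i$
$$\z(g\infty)=F(g)E^+,\quad \z(gx)=F(g)u_g(x)E^-,\quad u_g(0)=\id,\quad u_g(1)_{i,i+1}=1.$$
Moreover:
\begin{enumerate}
\item[(i)] the functions $m_i^g(x)=u_g(x)_{i,i+1}$ are strictly increasing;
\item[(ii)] $F(g)$ and $u_g(x)$ depend continuously on $(g,x)$;
\item[(iii)] $F(\gamma g)=\rho(\gamma)F(g)$ and $u_{\gamma g}=u_g$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{T}, some $F\in\PGL(d,\R)$ sends $(E^+,E^-)$ to $(\z(g\infty),\z(g0))$. Its $j$-th column spans $\z_j(g\infty)\cap\z_{d-j+1}(g0)$, and it is unique up to right multiplication by a diagonal matrix $D$. By \eqref{T} again, $\z(gx)=Fu(x)E^-$ for a unique $u(x)\in N$. The path $u$ is continuous and $u(0)=\id$.

Let $x\neq y$ and $w=u(x)^{-1}u(y)$. Write \eqref{H} for $(gx,gy,g\infty)$ and apply $(Fu(x))^{-1}$. This gives
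$$\operatorname{span}(e_{i+1},\dots,e_d)\oplus\R\,we_{i+1}\oplus\operatorname{span}(e_1,\dots,e_{i-1})=\R^d,$$
which says that $w_{i,i+1}\neq0$. Hence $x\mapsto u(x)_{i,i+1}$ is injective, and in particular $u(1)_{i,i+1}\neq0$.

Replacing $F$ by $FD$ replaces $u$ by $D^{-1}uD$. So exactly one $D$, up to scale, achieves the last normalization: the one with $D_i/D_{i+1}=u(1)_{i,i+1}$. Then $m_i^g$ is continuous and injective and fixes $0$ and $1$, which gives (i). Locally in $g$ the columns of $F$ can be chosen continuously, and then $u$ and $D$ are continuous, which gives (ii). Uniqueness and the equivariance of $\z$ give (iii).
\end{proof}

For an interval $I=[x,y]\subset[0,1]$ with $x<y$, put $\mu_i^g(I)=m_i^g(y)-m_i^g(x)\in(0,1]$, and define $a_g(I)\in\fa$ by $e^{-\sigma_i(a_g(I))}=\mu_i^g(I)$. The objects of the introduction are $\mu_i=\mu_i^{\id}$ and $a=a_{\id}$. Let $b_I\in G$ be the affine map $t\mapsto x+(y-x)t$, which fixes $\infty$ and sends $[0,1]$ onto $I$.

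\begin{lemma}\label{lem:rescale}
For $g\in G$ and intervals $I=[x,y]$ and $J$ in $[0,1]$, one has
\begin{align}
F(gb_I)&=F(g)\,u_g(x)\,e^{-a_g(I)},\label{eq:F}\\
u_{gb_I}(t)&=e^{a_g(I)}\,u_g(x)^{-1}u_g(b_It)\,e^{-a_g(I)},\label{eq:u}\\
\mu_i^g(b_IJ)&=\mu_i^g(I)\,\mu_i^{gb_I}(J).\label{eq:mu}
\end{align}
\end{lemma}

\begin{proof}
Call $F'$ and $u'(t)$ the right-hand sides of \eqref{eq:F} and \eqref{eq:u}. Diagonal matrices fix $E^\pm$, so $F'E^+=\z(gb_I\infty)$ and $F'u'(t)E^-=\z(gb_It)$. Also $u'(0)=\id$, and
$$u'(t)_{i,i+1}=\frac{m_i^g(b_It)-m_i^g(x)}{\mu_i^g(I)},$$
which equals $1$ at $t=1$. Uniqueness in Lemma \ref{lem:frame} gives \eqref{eq:F} and \eqref{eq:u}. The last display then gives \eqref{eq:mu}.
\end{proof}

\section{Theorem B: The Veronese curve or exponential decay}\label{sec:B}

A \emph{Veronese curve} is a $\PGL(d,\R)$-translate of the image of the embedding $\nu:\Proj(\R^2)\to\Proj(\mathsf S^{d-1}(\R^2))$, $[v]\mapsto[v^{d-1}]$. We use two classical facts. Two Veronese curves with infinitely many common points are equal, since they are irreducible algebraic curves. The stabilizer of the image of $\nu$ is $\tau_d(\PGL(2,\R))$, since an element of this stabilizer is determined by the automorphism of the projective line that it induces.

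\begin{lemma}\label{lem:veronese}
If $m_1^g=\dots=m_{d-1}^g$ on $[0,1]$ for some $g\in G$, then $\rho$ is Fuchsian.
\end{lemma}

\begin{proof}
The common function $m$ is a homeomorphism of $[0,1]$. Put $v=u_g\circ m^{-1}$. For $0\leq t<t+\eps\leq1$, let $I=m^{-1}([t,t+\eps])$. Then $\mu_i^g(I)=\eps$ for every $i$, so \eqref{eq:u} gives
$$\big(v(t)^{-1}v(t+\eps)\big)_{ij}=\eps^{\,j-i}\,u_{gb_I}(1)_{ij}\qquad(i\leq j).$$
The map $h\mapsto u_h(1)$ is continuous on the compact space $\Gamma\backslash G$, hence bounded. Therefore
$$v(t)^{-1}v(t+\eps)=\id+\eps Y+O(\eps^2)$$
uniformly in $t$, where $Y$ has entries $1$ just above the diagonal and $0$ elsewhere. Cutting $[0,t]$ into $n$ equal parts, multiplying, and letting $n\to\infty$, we get $v(t)=e^{tY}$. Now
$$e^{tY}e_d=\Big(\frac{t^{d-1}}{(d-1)!},\dots,\frac{t^2}{2},t,1\Big),$$
so $\z_1$ maps the open arc $A=g\cdot(0,1)$ into a Veronese curve $V$.

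The map $\z_1$ is injective by \eqref{T}. So whenever $\gamma A$ meets $\gamma'A$, the curves $\rho(\gamma)V$ and $\rho(\gamma')V$ share infinitely many points, and are equal. The open arcs $\gamma A$, $\gamma\in\Gamma$, cover the connected space $\partial\Hyp$. Hence $V$ is $\rho(\Gamma)$-invariant and contains $\z_1(\partial\Hyp)$.

After conjugating $\rho$, we may assume that $V$ is the image of $\nu$. Then $\rho=\tau_d\circ\rho_0$ for some $\rho_0:\Gamma\to\PGL(2,\R)$. The map $\nu^{-1}\circ\z_1$ is a continuous injection between circles, hence a homeomorphism, and it conjugates the action of $\Gamma$ to the action given by $\rho_0$. The latter is therefore faithful, orientation preserving, and properly discontinuous on triples of distinct points. So $\rho_0$ is a discrete and faithful representation into $\PSL(2,\R)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $\varphi=\sum c_i\sigma_i$, and put
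$$M_g(I)=e^{-\varphi(a_g(I))}=\prod_i\mu_i^g(I)^{c_i},\qquad Z_n(g)=\sum_{I\in\D_n}M_g(I).$$
By Lemma \ref{lem:frame}, each $Z_n$ is a continuous function on $\Gamma\backslash G$. The weighted arithmetic--geometric mean inequality gives
$$Z_n(g)\leq\sum_{I\in\D_n}\sum_ic_i\,\mu_i^g(I)=1.$$
Equality holds if and only if $\mu_1^g(I)=\dots=\mu_{d-1}^g(I)$ for all $I\in\D_n$, that is, if and only if the functions $m_i^g$ agree at all multiples of $2^{-n}$ in $[0,1]$.

The sets $\{Z_n=1\}\subset\Gamma\backslash G$ are thus compact and nested. Since $\rho$ is not Fuchsian and the $m_i^g$ are continuous, Lemma \ref{lem:veronese} shows that their intersection is empty. So one of them is empty: there are $k\geq1$ and $\theta\in(0,1)$ with $Z_k\leq\theta$ on $G$.

Each element of $\D_{n+k}$ is $b_IJ$ for a unique pair $(I,J)\in\D_n\times\D_k$. By \eqref{eq:mu},
$$Z_{n+k}(g)=\sum_{I\in\D_n}M_g(I)\,Z_k(gb_I)\leq\theta\,Z_n(g).$$
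Hence $Z_n\leq\theta^{\lfloor n/k\rfloor}$. For $s\in(0,1)$, concavity of $r\mapsto r^s$ gives
$$\sum_{I\in\D_n}M_{\id}(I)^s\leq2^{n(1-s)}Z_n(\id)^s\leq\theta^{-1}\big(2^{1-s}\theta^{s/k}\big)^n.$$
For $s$ close enough to $1$ we have $2^{1-s}\theta^{s/k}<1$, and the sum over $n$ converges.
\end{proof}

\section{Group elements and dyadic intervals}\label{sec:orbit}

Write $\bi=\sqrt{-1}\in\Hyp$.

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
The box $B=\{p+q\bi:0<p<1,\ 0\leq q<1\}$ is open in the compact space $\Hyp\cup\partial\Hyp$, and it meets every $\Gamma$-orbit. So there is a finite set $S\subset\Gamma$ with $\Hyp\subset SB$. Let $K\subset G$ be the compact set of elements that send $\bi$ into the rectangle $[0,1]+[\frac12,1]\bi$.

Given $\gamma\in\Gamma$, choose $\eta\in S$ with $\eta^{-1}\gamma\bi=p+q\bi\in B$. Choose $n\geq0$ with $2^{-n-1}<q\leq2^{-n}$, and an interval $I=I_\gamma\in\D_n$ containing $p$. Then $b_I^{-1}(p+q\bi)$ lies in the rectangle, so
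$$\gamma=\eta\,b_I\,h\qquad\text{with }h\in K.$$
If $\gamma$ and $\gamma'$ give the same $\eta$ and $I$, then $\gamma^{-1}\gamma'$ lies in the finite set $\Gamma\cap K^{-1}K$. This bounds the cardinality of the fibers.

Let $x$ be the left endpoint of $I$. Apply $F$ to both sides of $\gamma h^{-1}=\eta b_I$. By Lemma \ref{lem:frame}(iii) and \eqref{eq:F},
\begin{equation}\label{eq:orbit}
\rho(\gamma)=\big(\rho(\eta)F(\id)u_{\id}(x)\big)\ e^{-a(I)}\ F(h^{-1})^{-1}.
\end{equation}
Since $\eta\in S$, $x\in[0,1]$ and $h\in K$, the two outer factors stay in a compact set.
\end{proof}

The proof of Theorem A is now complete.

\begin{proof}[Proof of Corollary \ref{cor:forms}]
Multiplying on either side by elements of a compact set changes $\kappa$ by a bounded amount. Also $\kappa(e^{a(I)})=a(I)$, because all $\sigma_i(a(I))\geq0$. So Proposition \ref{prop:orbit} gives $\kappa(\rho(\gamma^{-1}))=a(I_\gamma)+O(1)$, and the second assertion follows from Theorem B.

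By compactness of $\Gamma\backslash G$, there is $\lambda<1$ with $\mu_i^g(J)\leq\lambda$ for all $g\in G$ and $J\in\D_1$. By \eqref{eq:mu}, $\mu_i(I)\leq\lambda^n$ for $I\in\D_n$. For $s>1$ we get $\sum_{I\in\D_n}\mu_i(I)^s\leq\lambda^{n(s-1)}$, and hence $\delta_\rho^{\sigma_i}\leq1$.

Conversely, take a compact set $K'\subset G$ with $G=\Gamma K'$. For each $I\in\D$ choose $\gamma_I\in\Gamma$ with $b_I\in\gamma_IK'$. The points $b_I\bi$ are uniformly separated in $\Hyp$, so the fibers of $I\mapsto\gamma_I$ have bounded cardinality. Formula \eqref{eq:orbit}, with $\eta=\id$ and $h^{-1}\in K'$, gives $\kappa(\rho(\gamma_I^{-1}))=a(I)+O(1)$. Since $\sum_{I\in\D}\mu_i(I)=\infty$, we conclude that $\delta_\rho^{\sigma_i}\geq1$.
\end{proof}

\end{document}
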